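\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\HH}{{\rm HH}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Supp}{{\rm Supp}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\id}{{\rm id}}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\kf}{\mathcal{F}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kx}{\mathcal{X}}
\newcommand{\ky}{\mathcal{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[A direct proof of Stellari's theorem]{Kummer stacks and derived equivalences: a direct proof of Stellari's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


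\begin{abstract} We give a short proof of Stellari's theorem that derived
equivalent abelian varieties have derived equivalent Kummer stacks. In place
of Orlov's classification of equivalences and the theory of semi-homogeneous
bundles, we use the fact that inversion acts as $-1$ on the first Hochschild
cohomology. We also prove the Hodge-theoretic converse, correcting a step in
the original argument.\end{abstract}

\maketitle

\section{Introduction}

Every complex abelian variety $A$ carries an action of $G:=\ZZ/2\ZZ$,
generated by the inversion $\iota:x\mapsto -x$. The quotient $[A/G]$ is the
{\it Kummer stack} of $A$. When $A$ is a surface, this stack has the same
derived category as the Kummer K3 surface (\cite{BKR}), and a theorem of
Hosono, Lian, Oguiso and Yau (\cite{HLOY}) says that $\Db(A)$ and
$\Db([A/G])$ determine each other. The subject of this note is the following
result, valid in all dimensions.

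\begin{thm}\label{thm:main} {\bf(Stellari, \cite[Thm.\ 1.1]{St}.)} Let $A_1$
and $A_2$ be complex abelian varieties.
\begin{itemize}
\item[(i)] If $\Db(A_1)\cong\Db(A_2)$, then $\Db([A_1/G])$ and $\Db([A_2/G])$
are related by a Fourier-Mukai equivalence.
\item[(ii)] If $\Db([A_1/G])\cong\Db([A_2/G])$, then $\dim A_1=\dim A_2$ and
the Hodge structures $\widetilde H(A_1,\QQ)$ and $\widetilde H(A_2,\QQ)$ are
isomorphic.
\end{itemize}\end{thm}

Here $\widetilde H$ is the even cohomology, with the Hodge structure recalled
in Section \ref{subsec:Hodge}.

The heart of (i) is to find an equivalence which commutes with $\iota^*$.
Such an equivalence then descends to the stacks by work of Ploog
(\cite{Pl}). The proofs known to us find it by means of Orlov's structure
theory for equivalences of abelian varieties (\cite{Or}). Stellari passes to
the isometry $A_1\times\widehat{A_1}\cong A_2\times\widehat{A_2}$ attached to
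an equivalence, factors it, and realizes the factors by Mukai's
semi-homogeneous bundles (\cite{Mu1}). He then applies the classification of
the equivalences with a given isometry. The shorter version of Li and Zou
(\cite[Sect.\ 3.2]{LZ}) uses this classification and the theorem that every
kernel is a shifted semi-homogeneous sheaf. For $A_1=A_2$, Ploog
(\cite[Sect.\ 3.2]{Pl}) starts from Orlov's exact sequence for the group of
autoequivalences.

We replace all of this theory by one observation. If
$\Phi:\Db(A_1)\to\Db(A_2)$ is an equivalence, then
$\sigma:=\Phi^{-1}\circ\iota^*\circ\Phi$ acts as $-1$ on $\HH^1(A_1)$, because
$\iota^*$ acts as $-1$ on $\HH^1(A_2)$. Taking a trace on a curve shows that
the kernel of $\sigma$ is supported on $\{x+y=a\}$ for some $a\in A_1$. Thus
$\sigma$ is a point reflection followed by a line bundle twist, and it is
conjugate to $\iota^*$ in an evident way. Of Fourier-Mukai theory we need only
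general facts about smooth projective varieties. Neither the Poincar\'e bundle
nor an isomorphism $A_1\times\widehat{A_1}\cong A_2\times\widehat{A_2}$ occurs.

Several ingredients have precedents. The final division by $2$ is as in
\cite{St,Pl}, and the descent step is Ploog's, although we include a proof.
The trace argument is an infinitesimal form of Mukai's proof that a
$\Pic^0$-invariant sheaf has finite support (\cite[Sect.\ 3]{Mu2}). Huybrechts
and Nieper-Wisskirchen used $\HH^1$ to show that a Fourier-Mukai partner of an
abelian variety is abelian (\cite[Sect.\ 3]{HN}). Lieblich and Olsson control
supports of kernels over the Albanese variety by means of the Rouquier
isomorphism (\cite{LO}).

For (ii) we follow Stellari in pulling the kernel back to $A_1\times A_2$. In
\cite[Sect.\ 3.2]{St} (we refer to the arXiv version) the resulting map on even
cohomology is claimed to be bijective. This can fail, as we show in Section
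\ref{subsec:example}. We prove that it is bijective modulo Hodge classes,
which suffices. The reason is the simplest case of localization in equivariant
K-theory (cf.\ \cite{Se}), so that no orbifold cohomology (for which see
\cite{Po}) is needed. In odd dimension, Krug and Sosna (\cite{KS}) have shown
that the hypothesis of (ii) even implies $\Db(A_1)\cong\Db(A_2)$.

Section \ref{sec:prelim} lists the general facts we use, and Section
\ref{sec:stacks} contains the proof. The results of \cite{St} on twisted
Kummer surfaces are independent of Theorem \ref{thm:main} and are not
discussed here.

\section{Fourier-Mukai functors and their cohomological actions}\label{sec:prelim}

We work over $\CC$. Varieties are connected, functors are derived, and
equivalences are exact and $\CC$-linear. A kernel $K\in\Db(X\times Y)$ defines
the functor $\Phi_K=p_{2*}(K\otimes p_1^*(-))$. We write $*$ for the
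convolution of kernels, so that $\Phi_{L*K}\cong\Phi_L\circ\Phi_K$.

\begin{thm}\label{thm:rep} {\bf(\cite[Thm.\ 2.2]{Or1}, \cite[Thm.\ 1.1]{Ka}.)}
Let $X$ and $Y$ be smooth projective varieties or, more generally, the smooth
stacks attached to normal projective varieties with quotient singularities.
Every equivalence $\Db(X)\to\Db(Y)$ is isomorphic to $\Phi_K$ for a kernel
$K$, which is unique up to isomorphism.\end{thm}

In particular $K$ has an inverse under convolution. For varieties this gives
$\End(K)\cong\End(\ko_\Delta)=\CC$, so that $K$ is indecomposable and its
support is connected (\cite[Lemma 3.9]{Hu}). We also need the usual criterion
for an autoequivalence to be standard.

\begin{lem}\label{lem:standard} Let $f$ be an automorphism of a smooth
projective variety $X$. Let $\Phi$ be an autoequivalence of $\Db(X)$ such that
$\Phi(\ko_x)$ is supported at $f(x)$ for every closed point $x$. Then
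$\Phi\cong L\otimes f_*(-)[n]$ for some $L\in\Pic(X)$ and $n\in\ZZ$.\end{lem}

Indeed, $\Phi(\ko_x)$ is a shift of $\ko_{f(x)}$ by \cite[Lemma 4.5]{Hu}, the
shift is locally constant by \cite[Cor.\ 6.14]{Hu}, and then
\cite[Cor.\ 5.23]{Hu} applies.

\subsection{The first Hochschild cohomology}\label{subsec:HH} For a smooth
projective variety $X$, put
$\HH^1(X):=\Ext^1_{X\times X}(\ko_\Delta,\ko_\Delta)$. The local-to-global
spectral sequence gives an exact sequence
\begin{equation}\label{eqn:HH}
0\longrightarrow H^1(X,\ko_X)\stackrel{\Delta_*}{\longrightarrow}\HH^1(X)
\longrightarrow H^0(X,T_X),
\end{equation}
which is compatible with automorphisms of $X$. If $\Phi=\Phi_K:\Db(X)\to\Db(Y)$
is an equivalence, convolution with $K$ identifies both $\HH^1(X)$ and
$\HH^1(Y)$ with $\Ext^1(K,K)$. Hence the rule
\begin{equation}\label{eqn:action}
\id_K*h=\Phi^{\HH}(h)*\id_K
\end{equation}
defines a linear isomorphism $\Phi^{\HH}:\HH^1(X)\to\HH^1(Y)$. Since
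convolution is associative, $\Phi\mapsto\Phi^{\HH}$ respects composition (see
\cite{CW} for this formalism). For an automorphism $f$, the map $(f^*)^{\HH}$
is the pull-back by $f\times f$. Finally, for $\xi\in H^1(X,\ko_X)$ and
$\eta\in H^1(Y,\ko_Y)$, the projection formula gives
\begin{equation}\label{eqn:proj}
\id_K*\Delta_*\xi=\id_K\otimes p_1^*\xi,\qquad
\Delta_*\eta*\id_K=\id_K\otimes p_2^*\eta.
\end{equation}

\subsection{Hodge structures on the even cohomology}\label{subsec:Hodge} For
an abelian variety $A$, the Hodge structure $\widetilde H(A,\QQ)$ of \cite{St}
is the space $H^{2*}(A,\QQ)$, with the summands $H^{r,s}(A)$ of its
complexification grouped according to the value of $r-s$. We normalize the
weight to be zero, so that
\[
\widetilde H(A,\QQ)=\bigoplus_kH^{2k}(A,\QQ)(k).
\]
(In \cite{St} the same grading is labelled with weight $\dim A$. This makes no
difference when the dimensions agree.) Let $N(A)$ be the subspace of rational
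Hodge classes and let $\widetilde T(A):=\widetilde H(A,\QQ)/N(A)$. Polarizable
Hodge structures are semisimple, so
\begin{equation}\label{eqn:split}
\widetilde H(A,\QQ)\cong N(A)\oplus\widetilde T(A).
\end{equation}

Any $K\in\Db(A_1\times A_2)$ defines a morphism of Hodge structures
\[
K^H:\widetilde H(A_1,\QQ)\longrightarrow\widetilde H(A_2,\QQ),\qquad
v\longmapsto p_{2*}(\ch(K)\cdot p_1^*v),
\]
and hence a morphism $K^T:\widetilde T(A_1)\to\widetilde T(A_2)$. Both are
additive on triangles and, by Grothendieck-Riemann-Roch, turn convolution into
composition (\cite[Sect.\ 5.2]{Hu}). Note that $(P\boxtimes Q)^T=0$, since the
image of $(P\boxtimes Q)^H$ lies in $\QQ\cdot\ch(Q)$.

\section{Derived categories of the Kummer stacks}\label{sec:stacks}

In Section \ref{subsec:invariant} we make an equivalence commute with the
inversion, and in Section \ref{subsec:descent} we descend it. The proof of
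Theorem \ref{thm:main} is completed in Section \ref{subsec:proof}.

\subsection{Equivalences commuting with the inversion}\label{subsec:invariant}
We begin with the trace argument.

\begin{lem}\label{lem:trace} Let $g:Y\to A$ be a morphism from a smooth
projective variety to an abelian variety and let $K\in\Db(Y)$. If
$\id_K\otimes g^*\xi=0$ in $\Ext^1(K,K)$ for all $\xi\in H^1(A,\ko_A)$, then
$g(\Supp(K))$ is finite.\end{lem}

\begin{proof} If not, there are a smooth projective curve $C$ and a morphism
$c:C\to Y$ with image in $\Supp(K)$ such that $\gamma:=g\circ c$ is not
constant. The support of $c^*K$ is all of $C$. On a smooth curve, every object
of the derived category is a direct sum of shifted vector bundles and shifted
torsion sheaves. So $c^*K$ has a direct summand $V[k]$, where $V$ is a vector
bundle of rank $r>0$.

The hypothesis passes to pull-backs and to direct summands. Thus
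$\id_V\otimes\gamma^*\xi=0$ in $H^1(C,\mathcal{E}nd(V))$, and taking the trace
we get $r\gamma^*\xi=0$. Hence $\gamma^*$ vanishes on $H^{0,1}(A)$ and, by
conjugation, on $H^0(A,\Omega^1_A)$. As $\Omega^1_A$ is trivial, $\gamma$ is
constant, a contradiction.\end{proof}

Write $t_b$ for the translation by a point $b$.

\begin{prop}\label{prop:invariant} Let $\Phi:\Db(A_1)\to\Db(A_2)$ be an
equivalence. There exist $b\in A_1$ and $M\in\Pic^0(A_1)$ such that, with
$\Theta:=M\otimes t_{b*}(-)$, the kernel $E$ of $\Phi\circ\Theta$ satisfies
$(\iota\times\iota)^*E\cong E$.\end{prop}

\begin{proof} For $X=A_2$, the inversion acts as $-1$ on both outer terms of
\eqref{eqn:HH}. Being an involution, it acts as $-1$ on $\HH^1(A_2)$.
Therefore
\[
\sigma:=\Phi^{-1}\circ\iota^*\circ\Phi
\]
acts as $-1$ on $\HH^1(A_1)$. Let $K$ be the kernel of $\sigma$ and let
$m:A_1\times A_1\to A_1$ be the addition. By \eqref{eqn:action} and
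\eqref{eqn:proj}, every $\xi\in H^1(A_1,\ko_{A_1})$ satisfies
\[
\id_K\otimes m^*\xi=\id_K\otimes(p_1^*\xi+p_2^*\xi)=0.
\]
By Lemma \ref{lem:trace}, $m$ maps the connected set $\Supp(K)$ to a single
point $a$. In other words, $K$ is supported on the graph of $f:x\mapsto a-x$,
and Lemma \ref{lem:standard} gives $\sigma\cong L\otimes f_*(-)[n]$.

Since $\sigma^2\cong\id$, we have $L\otimes f_*L[2n]\cong\ko_{A_1}$, so $n=0$.
Moreover $f$ acts trivially on the torsion free group $H^2(A_1,\ZZ)$, so
$c_1(L)=0$, that is, $L\in\Pic^0(A_1)$. Choose $b\in A_1$ and
$M\in\Pic^0(A_1)$ with $2b=a$ and $M^{\otimes2}\cong L$. Then
$t_b\circ\iota\circ t_{-b}=f$ and $f_*M^{-1}\cong M$, whence
\[
\Theta\circ\iota^*\circ\Theta^{-1}\cong M\otimes f_*(M^{-1}\otimes-)
\cong L\otimes f_*(-)\cong\sigma.
\]
This says that $\iota^*\circ(\Phi\circ\Theta)\circ\iota^*\cong\Phi\circ\Theta$.
The claim follows from the uniqueness of kernels.\end{proof}

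\subsection{Descent to the quotient stacks}\label{subsec:descent} For any
abelian variety $A$, denote by $q:A\to[A/G]$ the quotient map, an \'etale
double cover. Sheaves on $[A/G]$ are $G$-linearized sheaves on $A$. Let
$\epsilon$ be the structure sheaf linearized by the sign character. Then
\begin{equation}\label{eqn:q}
q^*q_*\cong\id\oplus\iota^*,\qquad q_*q^*\cong\id\oplus(\epsilon\otimes-).
\end{equation}
In particular $q^*$ is faithful. From now on we put $\kx_i:=[A_i/G]$.

The next statement is a special case of \cite[Lemmas 1 and 5]{Pl}. In its
proof we use that idempotents split in the bounded derived category of an
abelian category (\cite{BS}).

\begin{lem}\label{lem:descent} If $\Phi_E:\Db(A_1)\to\Db(A_2)$ is an
equivalence and $(\iota\times\iota)^*E\cong E$, then there is a Fourier-Mukai
equivalence $\Db(\kx_1)\to\Db(\kx_2)$.\end{lem}

\begin{proof} Write $\iota$ also for the inversion of $A_1\times A_2$, and let
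$\ky$ be its Kummer stack, with projections $\pi_i:\ky\to\kx_i$. As
$\End(E)=\CC$, we can rescale an isomorphism $\lambda:\iota^*E\to E$ so that
$\lambda\circ\iota^*\lambda=\id$. Let $u$ be the automorphism of
$q_*E\cong q_*\iota^*E$ given by $q_*\lambda$. Then $q^*u$ exchanges the
summands of $E\oplus\iota^*E$ through $\lambda$ and $\lambda^{-1}$. Hence
$u^2=\id$, and the image $\ke\in\Db(\ky)$ of the idempotent $(\id+u)/2$
satisfies $q^*\ke\cong E$.

The functor $\Psi:=\pi_{2*}(\ke\otimes\pi_1^*(-))$ has the kernel
$(\pi_1,\pi_2)_*\ke\in\Db(\kx_1\times\kx_2)$. Flat base change and the
projection formula give
\[
q^*\circ\Psi\cong\Phi_E\circ q^*,\qquad\Psi\circ q_*\cong q_*\circ\Phi_E,
\qquad\Psi(\epsilon\otimes-)\cong\epsilon\otimes\Psi(-).
\]
By the first relation $\Psi$ is faithful. For $P,Q\in\Db(\kx_1)$, it therefore
injects each summand of
\[
\Hom(q^*P,q^*Q)\cong\Hom(P,Q)\oplus\Hom(P,\epsilon\otimes Q)
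\]
into the corresponding summand of $\Hom(q^*\Psi P,q^*\Psi Q)$. The two total
spaces have the same finite dimension, because $\Phi_E$ is an equivalence. So
$\Psi$ is fully faithful. Every $R\in\Db(\kx_2)$ is a direct summand of
$q_*q^*R\cong\Psi(q_*\Phi_E^{-1}q^*R)$. Since idempotents split, $R$ is in the
essential image of $\Psi$.\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof} Part (i)
follows from Proposition \ref{prop:invariant} and Lemma \ref{lem:descent}.

For (ii), let $\Phi:\Db(\kx_1)\to\Db(\kx_2)$ be an equivalence and put
$d_i:=\dim A_i$. The Serre functor of $\Db(\kx_i)$ is
$\epsilon^{\otimes d_i}\otimes(-)[d_i]$ (\cite[Sect.\ 4]{BKR}), with square
$[2d_i]$. Equivalences commute with Serre functors, so $d_1=d_2=:d$. The
spaces $\widetilde H(A_i,\QQ)$ thus have the same dimension. Since $N(A_i)$ is
a sum of copies of $\QQ(0)$, it is enough by \eqref{eqn:split} to prove that
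$\widetilde T(A_1)\cong\widetilde T(A_2)$. Both vanish if $d\leq1$, so we
assume $d\geq2$.

Now the fixed locus of $\iota$ has codimension at least two, so $\kx_i$ is the
smooth stack attached to $A_i/G$. By Theorem \ref{thm:rep}, $\Phi$ and
$\Phi^{-1}$ have kernels $\ke$ and $\kf$, and
$\kf*\ke\cong\Delta_*\ko_{\kx_1}$. Let $E$ and $F$ be their pull-backs to
$A_1\times A_2$ and $A_2\times A_1$. We claim that
\begin{equation}\label{eqn:four}
F^T\circ E^T=4\,\id.
\end{equation}
By symmetry we then also have $E^T\circ F^T=4\,\id$, and (ii) follows.

For $R\in\Db(\kx_2)$, pull back $\ke$, $R$ and $\kf$ to
$A_1\times\kx_2\times A_1$ and set
\[
S(R):=p_{13*}(\ke\otimes R\otimes\kf)\in\Db(A_1\times A_1).
\]
Concretely, one pushes forward from $A_1\times A_2\times A_1$ and takes
invariants for the action of $G$ on the middle factor. The functor $S$ is
exact, so $R\mapsto S(R)^T$ defines an additive map
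$\theta:K_0(\kx_2)\to\End(\widetilde T(A_1))$. We compute it in three cases.
\begin{itemize}
\item[(a)] By base change,
$S(\ko)\cong(q\times q)^*(\kf*\ke)\cong\ko_\Delta\oplus\ko_\Gamma$, where
$\Gamma$ is the graph of $\iota$. As $\iota$ acts trivially on even
cohomology, $\theta(\ko)=2\,\id$.
\item[(b)] By the projection formula, $S(q_*\ko_{A_2})\cong F*E$. Hence
$\theta(\ko)+\theta(\epsilon)=F^T\circ E^T$.
\item[(c)] Let $R$ be the skyscraper sheaf at a fixed point $x\in A_2[2]$,
with either linearization. The restrictions of $E$ and $F$ over $x$ split into
eigencomplexes $E_x^\pm,F_x^\pm\in\Db(A_1)$ under the stabilizer $G$ of $x$.
Then
$S(R)\cong(E_x^+\boxtimes F_x^\pm)\oplus(E_x^-\boxtimes F_x^\mp)$, with signs
depending on the linearization. So $\theta(R)=0$.
\end{itemize}

Consider $z:=[\ko]-[\epsilon]\in K_0(\kx_2)$ and the open substack
$U:=(A_2\setminus A_2[2])/G$, which is a smooth quasi-projective variety. The
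class $z|_U$ has rank zero, so it is nilpotent in $K_0(U)$. But $z^2=2z$, and
so $2^kz|_U=z^{k+1}|_U=0$ for some $k$. By the localization sequence, $2^kz$
is a combination of classes of sheaves supported on $A_2[2]$. Such sheaves are
iterated extensions of those in (c). Therefore $\theta(z)=0$, that is,
$\theta(\epsilon)=\theta(\ko)$. With (a) and (b), this proves
\eqref{eqn:four}.\qed

\subsection{An example}\label{subsec:example} We show that $E^H$ need not be
injective, so that the passage to $\widetilde T$ above cannot be omitted. Let
$(C,o)$ be an elliptic curve, $A:=C\times C$ and
$L:=\ko_C(o)\boxtimes\ko_C(2o)$. Then $\chi(L)=\chi(L^{-1})=2$, the higher
cohomology of $L$ vanishes, and its sections are even rational functions. So
we can linearize $L$ in such a way that it has no invariant cohomology. The
Serre functor of $\Db([A/G])$ is $[2]$, and $\ko$ and $L$ are mutually
orthogonal spherical objects. The composition $\Phi$ of their spherical twists
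(\cite{ST}) acts on $K_0([A/G])$ by
\[
[W]\longmapsto[W]-\chi(\ko,W)[\ko]-\chi(L,W)[L].
\]
The pull-back $E$ of its kernel satisfies $\Phi_E\cong q^*\circ\Phi\circ q_*$.
For the bundle $V:=\ko_A\oplus L$ on $A$, adjunction gives
$\chi(\ko,q_*V)=\chi(L,q_*V)=2$. Using \eqref{eqn:q} we find
\[
E^H(\ch(V))=2\,\ch(V)-2\,\ch(\ko_A)-2\,\ch(L)=0,
\]
although $\ch(V)\neq0$.

\end{document}
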